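# Sharp Marcinkiewicz–Zygmund inequalities for oversampled polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the $L^p$ norm of a polynomial of degree $n$ on the unit circle with its discrete norm on the $N$th roots of unity. When $N/n\ge2$ is an integer, both best constants are found for every $0<p<\infty$. For $p=1$ the best lower constant is found for all $N>n$, and for coprime $n,N$ the extremal polynomials are shown to be $q$-shifted factorials. The results are extended to entire functions of exponential type. In particular, the best constant in the $L^1$ sampling theorem is determined for every type below $\pi$. It has an infinite left derivative at every rational multiple of $\pi$.

## 1. Introduction

Integral means of a polynomial are recovered from its values at roots of unity through the Marcinkiewicz–Zygmund inequalities [10, 17]
$$
A\,\|P\|_p^p\le\frac1N\sum_{j=0}^{N-1}|P(\omega^j)|^p\le B\,\|P\|_p^p,\qquad \|P\|_p^p=\frac1{2\pi}\int_0^{2\pi}|P(e^{i\theta})|^p\,d\theta. \tag{1.1}
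$$
Here $0<p<\infty$, $\omega=e^{2\pi i/N}$, and $P$ is a complex polynomial of degree at most $n$, with $1\le n<N$. We denote the best constants by $A_p(n,N)$ and $B_p(n,N)$ and call $N/n$ the oversampling ratio.

The counterpart of (1.1) on the line is due to Plancherel and Pólya [13, 2]. Let $E^p_\alpha$ consist of the entire functions of exponential type at most $\pi\alpha$ that belong to $L^p(\mathbb R)$. For $0<\alpha<1$ one has
$$
A\int_{\mathbb R}|f(x)|^p\,dx\le\sum_{j\in\mathbb Z}|f(j)|^p\le B\int_{\mathbb R}|f(x)|^p\,dx,\qquad f\in E^p_\alpha, \tag{1.2}
$$
with positive finite best constants $A_p(\alpha)$ and $B_p(\alpha)$. The case $p=1$ is Wiener's comparison of absolutely convergent Fourier series and Fourier integrals [16].

Few exact values are available. If $p$ is an even integer and $pn<2N$, both constants in (1.1) equal $1$. Lubinsky [9] related the best constants in (1.1) and (1.2) in the absence of oversampling. The $L^1$ large sieve of Donoho and Logan [4] gives $B_1(\alpha)\le(\pi\alpha/2)/\sin(\pi\alpha/2)$. In the uniform norm there is Bernstein's bound $\max|P|\le\sec(\pi n/2N)\max_j|P(\omega^j)|$, which is exact when $n$ divides $N$ [1, 5]. To our knowledge, the best constants with oversampling have not been determined for general finite $p$ at any ratio, nor for $p=1$ at a general ratio.

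We solve two cases of this problem. For integer oversampling we find both constants in (1.1) for all $p$ (Theorem 1). For $p=1$ we find the lower constant, which is the one that bounds a function by its samples, for all $n<N$ (Theorems 2 and 3). The corresponding results for (1.2) are Theorems 4–6.

It is convenient to attach to $P$ the function
$$
f(x)=e^{-\pi inx/N}P(e^{2\pi ix/N}). \tag{1.3}
$$
These functions form a translation-invariant space $\mathcal T_{n,N}$ of dimension $n+1$. They have type at most $\pi n/N$ and satisfy $f(x+N)=(-1)^nf(x)$. The quotient of the two means in (1.1) is
$$
Q_p(f)=\sum_{j=0}^{N-1}|f(j)|^p\Big/\int_0^N|f(x)|^p\,dx .
$$
For $f\in E^p_\alpha$ the same symbol denotes the quotient of the sum and the integral in (1.2).

## 2. Best constants for integer oversampling

Throughout this section $N=mn$ with an integer $m\ge2$. We show that every value of $Q_p$ is already taken by a binomial.

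The tool is Heinävaara's theorem on tracial joint spectral measures [7]. For Hermitian matrices $X,Y$ of the same size there is a positive measure $\mu$ on $\mathbb R^2$ such that
$$
\operatorname{tr}\,(Hg)(xX+yY)=\int g(ax+by)\,d\mu(a,b),\qquad (Hg)(x)=\int_0^1g(xt)\,\frac{1-t}{t}\,dt,
$$
for all real $x,y$ and every measurable $g$ for which $g(t)/t$ is locally integrable.

Take $g(t)=|t|^p$, so that $(Hg)(x)=|x|^p/(p(p+1))$. Polar coordinates in the $(a,b)$ plane give a positive measure $\nu$ on $[0,\pi)$ with
$$
\operatorname{tr}|X\cos t+Y\sin t|^p=\int|\sin(t+\varphi)|^p\,d\nu(\varphi),\qquad t\in\mathbb R. \tag{2.1}
$$
Integration in $t$ shows that $\nu$ is finite. A representation (2.1) also exists for arbitrary complex matrices, if $\operatorname{tr}|X|^p$ means the sum of the $p$th powers of the singular values. Indeed, the real-linear map $X\mapsto\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ has Hermitian values and doubles this sum.

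For $|w|=1$ let $Z_w$ be the matrix of multiplication by $z$ on $\mathbb C[z]/(z^n-w)$ in the basis $1,z,\dots,z^{n-1}$. It is unitary, and its eigenvalues are the $n$th roots of $w$. Hence the singular values of $P(Z_w)$ are the numbers $|P(z)|$ with $z^n=w$.

For $0\le s\le n$ the matrix $Z_w^s$ sends $z^k$ to $z^{k+s}$ or to $wz^{k+s-n}$. Therefore $P(Z_w)=X_0+wX_1$, where $X_0$ and $X_1$ do not depend on $w$. With $w=e^{2it}$ this reads
$$
e^{-it}P(Z_w)=(X_0+X_1)\cos t+i(X_1-X_0)\sin t .
$$
From (2.1) we obtain
$$
\sum_{z^n=e^{2it}}|P(z)|^p=\int|\sin(t+\varphi)|^p\,d\nu(\varphi), \tag{2.2}
$$
where the finite positive measure $\nu$ depends on $P$ and $p$ but not on $t$.

Put
$$
\gamma_p=\frac1\pi\int_0^\pi\sin^pt\,dt,\qquad R(\varphi)=\frac1{m\gamma_p}\sum_{k=0}^{m-1}\Big|\sin\Big(\varphi+\frac{\pi k}m\Big)\Big|^p .
$$
The mean of (2.2) over $0\le t<\pi$ gives $n\|P\|_p^p=\gamma_p\int d\nu$. When $t$ runs through the points $\pi k/m$, $0\le k<m$, the solutions of $z^n=e^{2it}$ run once through the $N$th roots of unity. For $P\ne0$ it follows that
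$$
Q_p(f)=\int R\,d\nu\Big/\int d\nu . \tag{2.3}
$$
Conversely, the binomial $z^n-e^{-2i\varphi}$ has $Q_p=R(\varphi)$. Thus the best constants are the minimum and the maximum of $R$.

The function $R$ is even and has period $\pi/m$. For $0<\varphi<\pi/2m$ set $\theta_k=\varphi+\pi k/m$. Then
$$
R'(\varphi)=\frac p{m\gamma_p}\sum_{k=0}^{m-1}\cot\theta_k\,(\sin\theta_k)^p .
$$
The numbers $\sin\theta_k$ are positive and distinct, and no $\cot\theta_k$ vanishes. As a function of $p$, the last sum is therefore an exponential sum with at most $m-1$ real zeros. It vanishes at $p=2,4,\dots,2m-2$, because $R$ is then constant. For every other $p>0$, the function $R$ is consequently strictly monotone on $[0,\pi/2m]$. We have proved the following statement.

**Theorem 1.** *Let $N=mn$ with an integer $m\ge2$, let $0<p<\infty$, and set*
$$
a_m=\frac1{m\gamma_p}\sum_{k=0}^{m-1}\sin^p\frac{\pi k}m,\qquad b_m=\frac1{m\gamma_p}\sum_{k=0}^{m-1}\sin^p\frac{\pi(k+1/2)}m . \tag{2.4}
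$$
*Then*
$$
A_p(n,N)=\min(a_m,b_m),\qquad B_p(n,N)=\max(a_m,b_m).
$$
*The values $a_m$ and $b_m$ are attained by $z^n-1$ and $z^n-e^{\pi i/m}$ respectively.*

*Comments.* The function $R$ is a sum of powers of distances to the vertices of a regular polygon. Its extrema were studied in [15, 11], and we included the argument by counting zeros for completeness. The new step is the reduction (2.2).

For $m=2$ the two constants are $1/(2\gamma_p)$ and $2^{-p/2}/\gamma_p$. For $p=1$ they are
$$
a_m=\frac{\pi/2m}{\tan(\pi/2m)},\qquad b_m=\frac{\pi/2m}{\sin(\pi/2m)},
$$
the second of which is the bound of [4].

The proof of (2.3) applies to any finite positive measure $\tau$ on the circle that is invariant under rotation by $2\pi/n$. The extreme values of $\int|P|^p\,d\tau/\|P\|_p^p$ are always attained by binomials.

## 3. The $L^1$ constant for arbitrary oversampling

We now take $p=1$ and allow any $n<N$. Write $r=n/N$. An upper bound for $1/A_1(n,N)$ will come from Lagrange interpolation, and we shall exhibit a function for which it is exact.

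Consider the $n+1$ nodes
$$
0<\lambda_0<\dots<\lambda_{n-1}<N,\qquad \lambda_k=\lfloor k/r\rfloor+1, \tag{3.1}
$$
the point $0$ included. Note that $\lambda_0=1$ and $k<r\lambda_k\le k+r$. Every $f\in\mathcal T_{n,N}$ satisfies
$$
f(x)=\sum_\lambda\ell_\lambda(x)f(\lambda),\qquad \ell_\lambda(x)=\prod_{\lambda'\ne\lambda}\frac{\sin(\pi(x-\lambda')/N)}{\sin(\pi(\lambda-\lambda')/N)}, \tag{3.2}
$$
where $\lambda$ and $\lambda'$ run over the nodes. For $0<x<1$ the weight $\ell_0(x)$ is positive, and $\ell_{\lambda_k}(x)$ has the sign $(-1)^k$.

Let $M(x)=\sum_\lambda|\ell_\lambda(x)|$. Apply (3.2) to the translates $f(\cdot+j)$ and sum over a period. This gives
$$
\sum_{j=0}^{N-1}|f(x+j)|\le M(x)\sum_{j=0}^{N-1}|f(j)|,\qquad0\le x\le1. \tag{3.3}
$$

Next define $G\in\mathcal T_{n,N}$ by
$$
G(x)=\pm\prod_{k=0}^{n-1}\sin\frac{\pi(x-x_k)}N,\qquad x_k=\lceil k/r\rceil, \tag{3.4}
$$
with the sign chosen so that $G>0$ on $(x_0,x_1)$. The zeros of $G$ are the integers $x_k$, $k\in\mathbb Z$, and they are simple. An integer $j$ satisfies $x_k\le j<x_{k+1}$ exactly when $k=\lfloor rj\rfloor$. Hence
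$$
e_jG\ge0\ \text{ on }[j,j+1],\qquad e_j=(-1)^{\lfloor rj\rfloor}. \tag{3.5}
$$

Suppose that integers $\lambda$ and $k$ satisfy
$$
k\le r\lambda\le k+r. \tag{3.6}
$$
Then $r(j+\lambda-1)\le rj+k\le r(j+\lambda)$. The integer parts of the two outer terms differ by at most one, so $\lfloor rj\rfloor+k$ equals one of them. Thus $(-1)^ke_j$ is either $e_{j+\lambda-1}$ or $e_{j+\lambda}$. The point $j+\lambda$ belongs to both corresponding intervals in (3.5), and therefore
$$
(-1)^ke_jG(j+\lambda)=|G(j+\lambda)|\qquad\text{for every integer }j. \tag{3.7}
$$

Form the real function
$$
F(x)=\sum_{j=0}^{N-1}e_jG(x+j)\Big/\sum_{j=0}^{N-1}|G(j)|,
$$
which belongs to $\mathcal T_{n,N}$. Since $|G|$ has period $N$, relation (3.7) yields
$$
|F|\le1\ \text{ on }\mathbb Z,\qquad F(\lambda)=(-1)^k\ \text{ whenever (3.6) holds}. \tag{3.8}
$$
In particular, $F(0)=1$ and $F(\lambda_k)=(-1)^k$. By (3.2) and the signs of the weights, $F=M$ on $[0,1]$. On the other hand, by (3.5), the numerator of $F(x)$ equals $\sum_j|G(x+j)|$ on this interval. So $G$ gives equality in (3.3) for all $x$ simultaneously. Integrating over $0\le x\le1$, we arrive at the next result.

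**Theorem 2.** *For all integers $1\le n<N$, the best constant $K(n,N)=1/A_1(n,N)$ in the inequality*
$$
\|P\|_1\le\frac{K(n,N)}N\sum_{j=0}^{N-1}|P(\omega^j)|,\qquad\deg P\le n, \tag{3.9}
$$
*equals $\int_0^1M(x)\,dx$, where $M$ is the Lebesgue function of the nodes (3.1). Equality holds for*
$$
P(z)=\prod_{k=0}^{n-1}\big(z-\omega^{\lceil kN/n\rceil}\big).
$$

*Comments.* The zeros of this polynomial form a maximally even set in the sense of [3]. Nodes of the form $\lfloor kN/n\rfloor$ were used earlier in the solution of the discrete Fejér and Turán problems [8].

Replacing $(n,N)$ by $(dn,dN)$ changes $G$ only by a constant factor. Hence $F$, and the restriction of $M$ to $[0,1]$, depend only on $r$. We denote them by $F_r$ and $M_r$. Since $M_r(x)$ is the best constant in (3.3), comparison of two fractions with a common denominator shows that
$$
M_r(x)\le M_{r'}(x)\qquad\text{for } r\le r',\quad 0\le x\le1. \tag{3.10}
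$$

## 4. Extremal polynomials and an explicit form of the constant

By the preceding comments it is enough to compute $K(n,N)$ for coprime $n$ and $N$, which we assume in this section. Let $q$ be the $N$th root of unity with $q^n=\omega$. It is primitive. We put $\rho=e^{\pi i/N}$ and use the notation $(a;q)_s=(1-a)(1-aq)\cdots(1-aq^{s-1})$.

Write an integer $l$ as $l=nj-Nk$. For $f$ and $P$ related by (1.3), define
$$
u_l=(-1)^kf(j)=\rho^{-l}P(q^l),\qquad\text{so that}\quad u_{l+N}=-u_l . \tag{4.1}
$$

Suppose that $P\ne0$ gives equality in (3.9). Then no cancellation occurs in (3.2) for any translate $f(\cdot+j)$. That is, $f(j)$ and the numbers $(-1)^kf(j+\lambda_k)$ lie on one closed ray from the origin. The integers $n\lambda_k-Nk$, $0\le k<n$, lie in $(0,n]$ and are distinct modulo $n$, so they run through $1,\dots,n$. Hence any $n+1$ consecutive terms of the sequence $u_l$ lie on one ray.

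If the sequence had no $n$ consecutive zeros, all its nonzero terms would have the same argument. This contradicts (4.1). So $P$ vanishes at $n$ consecutive powers of $q$, which determines it up to a constant factor and a rotation by a power of $\omega$.

The function $G$ corresponds, up to a factor, to
$$
P_*(z)=\prod_{l=0}^{n-1}(1-zq^{-l})=\sum_{s=0}^nc_sz^s,\qquad c_s=\frac{(q^{-n};q)_s}{(q;q)_s}\,q^s,
$$
where the expansion is the terminating $q$-binomial theorem [6]. Let $f_*$ be attached to $P_*$ by (1.3). By (3.5), $K(n,N)$ is the modulus of the quotient of $\int_0^1\sum_je_jf_*(x+j)\,dx$ and $\sum_je_jf_*(j)$. Both can be evaluated from the identity
$$
\sum_{j=0}^{N-1}e_jf(j)=\sum_{l=0}^{N-1}\rho^{-l}P(q^l), \tag{4.2}
$$
which follows from (4.1).

For the denominator we use the $q$-binomial sum at a primitive $N$th root of unity, in the form recorded in [14, Appendix]:
$$
\sum_{k=0}^{N-s}\frac{(q^s;q)_k}{(q;q)_k}\,z^k=\frac{1-z^N}{(z;q)_s},\qquad1\le s\le N.
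$$
The case $s=N$ is just $(z;q)_N=1-z^N$. Since $P_*(q^l)=0$ for $0\le l<n$ and $P_*(q^{n+k})=(q;q)_n(q^{n+1};q)_k/(q;q)_k$, we get
$$
\sum_{j=0}^{N-1}e_jf_*(j)=\frac{2\rho^{-n}(q;q)_n}{(\rho^{-1};q)_{n+1}} .
$$
For the numerator we apply (4.2) to each monomial and sum a geometric progression:
$$
\sum_{j=0}^{N-1}e_jf_*(x+j)=\sum_{s=0}^n\frac{2c_s}{1-q^s/\rho}\,e^{\pi i(2s-n)x/N}.
$$
After integration over $[0,1]$ the results can be collected as follows.

**Theorem 3.** *Let $n<N$ be coprime. Equality in (3.9) holds exactly for the polynomials $c\,(\omega^jz;q)_n$ with $c\in\mathbb C$ and $j\in\mathbb Z$. The best constant is*
$$
K(n,N)=\left|\frac{(\rho^{-1};q)_{n+1}}{(q;q)_n}\sum_{s=0}^n\frac{(q^{-n};q)_s}{(q;q)_s}\,\frac{(q\rho)^s}{1-q^s/\rho}\,\operatorname{sinc}\frac{\pi(2s-n)}{2N}\right|,
$$
*where $\operatorname{sinc}x=(\sin x)/x$ and $\operatorname{sinc}0=1$.*

For $n=1$ this gives $(2N/\pi)\tan(\pi/2N)$, in agreement with Theorem 1. For $n=N-1$ the polynomial $1+z+\dots+z^{N-1}$ is extremal, and $K$ is the $L^1$ norm of the Dirichlet kernel. The first case outside these two families is $K(2,5)\approx1.1398$.

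## 5. Entire functions with integer oversampling

This section carries Theorem 1 over to the inequalities (1.2). The three limiting procedures (a)–(c) that we use are described in the Appendix.

By (a) and (b), with $N=mn$ and $n\to\infty$, the quotient $Q_p(f)$ lies between $a_m$ and $b_m$ for every nonzero $f\in E^p_{1/m}$. Sharpness needs a separate argument, because multiplying a periodic extremal function by a cutoff increases its type.

Let $h\ne0$ be a continuous function with compact spectrum in $(-\infty,0]$ and with $|h(y)|\le C(1+|y|)^{-L}$, where $L>\max(1,1/p)$. For small $\varepsilon>0$ the function
$$
f_\varepsilon(x)=\operatorname{Im}\big(e^{\pi ix/m}h(\varepsilon x)\big),\qquad x\in\mathbb R,
$$
extends to an element of $E^p_{1/m}$. Splitting the integers into residue classes modulo $m$ produces Riemann sums, and so
$$
\varepsilon\sum_{j\in\mathbb Z}|f_\varepsilon(x+j)|^p\longrightarrow\gamma_p\int_{\mathbb R}|h(y)|^p\,R\Big(\arg h(y)+\frac{\pi x}m\Big)\,dy
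$$
boundedly for $0\le x\le1$. Since $R$ has mean value $1$, it follows that
$$
\lim_{\varepsilon\to0}Q_p(f_\varepsilon)=\int|h|^pR(\arg h)\,dy\Big/\int|h|^p\,dy . \tag{5.1}
$$
The right side is continuous under $L^p$ convergence to a nonzero limit.

Assume that $p\le m$. As in the examples for the conjugate function [12], we take a function whose boundary values lie on finitely many rays. Fix an integer $J>2m\max(1,1/p)$, let $1/(2m)<\beta<1/m$, and put
$$
h_0(y)=e^{i\varphi}\prod_{j=1}^J(y-j)^{-\beta},
$$
using principal branches in the lower half-plane. Its boundary values belong to $L^p(\mathbb R)$, because $\beta p<1<J\beta p$.

The functions $h_0(y-i\eta)$, $\eta>0$, are smooth, decay like $|y|^{-J\beta}$, and have spectrum in $(-\infty,0]$. They are dominated by $|h_0|$ and tend to $h_0$ in $L^p$ as $\eta\to0$. Convolution with a Schwartz approximate identity of compact spectrum approximates each of them uniformly, with the same bound on the decay. Hence the right side of (5.1) for $h=h_0$ is a limit of values of $Q_p$ on $E^p_{1/m}$.

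On the real line, $\arg h_0$ takes only the values $\varphi+\pi\beta l$ with $0\le l\le J$. As $\beta\to1/m$, the right side of (5.1) therefore tends to $R(\varphi)$. Both bounds are thus exact for $p\le m$.

Finally, let $p$ be arbitrary and $1/(m+1)<\alpha\le1/m$. The interval $[A_p(\alpha),B_p(\alpha)]$ lies between $a_m$ and $b_m$, and by (c) it contains $a_{m+1}$ and $b_{m+1}$. The size of these numbers follows from the classical expansion
$$
|\sin\varphi|^p=\gamma_p\Big(1+2\sum_{j\ge1}d_j\cos2j\varphi\Big),\qquad d_j=\frac{(-1)^j\,\Gamma(1+p/2)^2}{\Gamma(1+p/2+j)\,\Gamma(1+p/2-j)} .
$$
It gives $a_m=1+2\sum_{l\ge1}d_{lm}$ and $b_m=1+2\sum_{l\ge1}(-1)^ld_{lm}$. If $p$ is not an even integer, the reflection formula yields
$$
d_j\sim-\pi^{-1}\sin(\pi p/2)\,\Gamma(1+p/2)^2\,j^{-1-p}.
$$
This completes the proof of the following theorem.

**Theorem 4.** *Let $m\ge2$ be an integer and $0<p<\infty$. For $\alpha\le1/m$ the inequalities (1.2) hold with $A=\min(a_m,b_m)$ and $B=\max(a_m,b_m)$. For $\alpha=1/m$ and $p\le m$ both constants are best possible.*

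*If $p$ is not an even integer, then as $\alpha\to0$ the two best constants in (1.2) are*
$$
1-\kappa_p\,\alpha^{1+p}(1+o(1))\qquad\text{and}\qquad1+(1-2^{-p})\,\kappa_p\,\alpha^{1+p}(1+o(1)),
$$
*in the order determined by the sign of*
$$
\kappa_p=\frac2\pi\sin\frac{\pi p}2\;\Gamma\Big(1+\frac p2\Big)^2\zeta(1+p).
$$

*Comments.* For $0<p\le2$ the theorem gives both best constants at every integer ratio $m\ge2$. Some restriction on $p$ is needed for sharpness on the line. For example, if $p=2m$, Poisson summation gives $Q_p=1$ on $E^p_{1/m}$, whereas $a_m\ne b_m$.

## 6. The $L^1$ constant for arbitrary exponential type

Here we extend Theorem 2 to all real $\alpha\in(0,1)$. Put
$$
\lambda_k=\lfloor k/\alpha\rfloor+1,\qquad y_k=\lambda_k-\tfrac12,\qquad\Lambda=\{\lambda_k,\ 1-\lambda_k:\ k\ge0\},
$$
and define
$$
\Omega(x)=\prod_{k\ge0}\Big(1-\frac{(x-1/2)^2}{y_k^2}\Big),\qquad w_\lambda(x)=\frac{\Omega(x)}{\Omega'(\lambda)(x-\lambda)},\qquad L_\alpha(x)=\sum_{\lambda\in\Lambda}|w_\lambda(x)| . \tag{6.1}
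$$
We keep $0<x<1$. The weights at $\lambda_k$ and $1-\lambda_k$ then both have the sign $(-1)^k$.

Let reduced fractions $r=n/N$ increase strictly to $\alpha$, so that $N\to\infty$. The $N$-periodic extension of the nodes (3.1) is the set of integers $\lambda$ for which the fractional part of $r\lambda$ is at most $r$. This set is symmetric under $\lambda\mapsto1-\lambda$. Since $\lfloor k/r\rfloor\to\lfloor k/\alpha\rfloor$ for each $k\ge0$, it eventually agrees with $\Lambda$ on any bounded interval.

Choose representatives of the nodes in $(-N/2,N/2]$, which does not change $|\ell_\lambda|$. Let $\Omega_r$ be the product of the factors $\sin(\pi(x-\lambda)/N)$ over these representatives, normalized by $\Omega_r(1/2)=1$. It is of exponential type and even about $1/2$, so it has a product expansion of the form (6.1) over its own zeros. All these zeros are integers. By dominated convergence of the products, $\Omega_r\to\Omega$ locally uniformly in the plane. Consequently
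$$
\ell_\lambda(x)=\frac{\Omega_r(x)}{\Omega_r'(\lambda)\,(N/\pi)\sin(\pi(x-\lambda)/N)}\longrightarrow w_\lambda(x),\qquad\lambda\in\Lambda .
$$
By (3.10), the sums $M_r(x)$ are bounded by $M_{r'}(x)$ for any fixed rational $r'\in(\alpha,1)$. Fatou's lemma gives
$$
L_\alpha(x)\le\liminf_{r\uparrow\alpha}M_r(x)<\infty . \tag{6.2}
$$

Let $f$ be a Schwartz function of type less than $\pi\alpha$, and apply (3.2) to its periodization (b). The weights are uniformly bounded, and the values at the chosen representatives are $O((1+|\lambda|)^{-2})$ uniformly in $N$. In the limit we obtain
$$
f(x)=\sum_{\lambda\in\Lambda}w_\lambda(x)f(\lambda). \tag{6.3}
$$
Because the weights are summable, procedure (a) extends (6.3) to every function of type at most $\pi\alpha$ that is bounded on the real line.

Applying (6.3) to the translates of $f\in E^1_\alpha$, summing, and integrating over $x$, we find
$$
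1/A_1(\alpha)\le\int_0^1L_\alpha(x)\,dx .
$$
In the other direction, (c) and Theorem 2 give $1/A_1(\alpha)\ge\int_0^1M_r(x)\,dx$ for every rational $r<\alpha$. By (6.2) and Fatou's lemma, the displayed inequality is an equality.

We may also apply (6.3) to $F_r$ for any rational $r\le\alpha$. This gives
$$
L_\alpha(x)-M_r(x)=\sum_{k\ge0}\ \sum_{\lambda\in\{\lambda_k,\,1-\lambda_k\}}|w_\lambda(x)|\,\big(1-(-1)^kF_r(\lambda)\big). \tag{6.4}
$$
Condition (3.6) holds for $(\lambda,k)$ if and only if it holds for $(1-\lambda,-k)$. Hence, when $r=\alpha$, every term on the right vanishes by (3.8). Adding the weights at $\lambda_k$ and $1-\lambda_k$ and writing $x=y+1/2$, we can state the outcome.

**Theorem 5.** *For every $0<\alpha<1$, the best constant in*
$$
\int_{\mathbb R}|f(x)|\,dx\le K(\alpha)\sum_{j\in\mathbb Z}|f(j)|,\qquad f\in E^1_\alpha,
$$
*is*
$$
K(\alpha)=\int_{-1/2}^{1/2}\ \sum_{k=0}^\infty\ \prod_{\substack{l\ge0\\ l\ne k}}\frac{y_l^2-y^2}{|y_l^2-y_k^2|}\;dy,\qquad y_l=\Big\lfloor\frac l\alpha\Big\rfloor+\frac12 .
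$$
*For $\alpha=n/N$ it coincides with the constant $K(n,N)$ of Theorems 2 and 3.*

## 7. Singularities of the $L^1$ constant at rational points

The function $K(\alpha)$ is nondecreasing, and at the points $\alpha=1/m$ it agrees with the smooth function $\tan(\pi\alpha/2)/(\pi\alpha/2)$. We now show that it is nevertheless singular at every rational point.

Let $\alpha=n/N$ be in lowest terms. The symbol $\asymp$ will denote two-sided bounds with positive constants depending only on $\alpha$.

Since $y_{k+n}=y_k+N$, the product (6.1) splits into $n$ gamma factors. With $v_s=y_s/N$ we have
$$
\Omega\Big(y+\frac12\Big)=\prod_{s=0}^{n-1}\frac{\Gamma(v_s)^2}{\Gamma(v_s+y/N)\,\Gamma(v_s-y/N)}
=\prod_{s=0}^{n-1}\frac{\Gamma(v_s)^2\,\Gamma(1-v_s+y/N)}{\pi\,\Gamma(v_s+y/N)}\,\sin\frac{\pi(y_s-y)}N .
$$
The identity $\sum_{s=0}^{n-1}\lfloor sN/n\rfloor=(n-1)(N-1)/2$ gives $\sum_s(1-2v_s)=1-1/N$. So the product of the gamma quotients has order $y^{1-1/N}$ as $y\to+\infty$. The product of the sines is periodic up to sign and has simple zeros. Thus $|\Omega'(\lambda_k)|\asymp\lambda_k^{1-1/N}$, and
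$$
\int_0^1|w_\lambda(x)|\,dx\asymp\lambda_k^{-2+1/N},\qquad\lambda\in\{\lambda_k,1-\lambda_k\}. \tag{7.1}
$$

Integrate (6.4) with $r=\alpha-\varepsilon$, where $\varepsilon>0$ is small and rational. The left side becomes $K(\alpha)-K(\alpha-\varepsilon)$. By (3.8), each factor $1-(-1)^kF_r(\lambda)$ lies between $0$ and $2$.

We have $k+1/N\le\alpha\lambda_k\le k+\alpha$. Hence (3.6) holds for $(\lambda_k,k)$ whenever $\lambda_k\le1/(N\varepsilon)$, and the corresponding terms vanish. By (7.1), the remaining terms contribute $O(\varepsilon^{1-1/N})$.

For a lower bound take $k=nl$, so that $\lambda_k=Nl+1$ and $r\lambda_k=k+\alpha-\varepsilon\lambda_k$. If
$$
1+\varepsilon\le\varepsilon\lambda_k\le1+\alpha,
$$
then (3.6) holds for $(\lambda_k,k-1)$, and the factor equals $2$. The number of such $l$ is $\asymp1/\varepsilon$, and each contributes $\asymp\varepsilon^{2-1/N}$. Monotonicity of $K$ extends both bounds to irrational $\varepsilon$.

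**Theorem 6.** *For every reduced fraction $n/N\in(0,1)$,*
$$
K\Big(\frac nN\Big)-K\Big(\frac nN-\varepsilon\Big)\asymp\varepsilon^{1-1/N}\qquad(\varepsilon\to0+).
$$
*In particular, $K$ is strictly increasing, and its left derivative is infinite at every rational point.*

Our results do not cover all the constants in (1.1) and (1.2). At non-integer ratios we have determined only $A_1$. For entire functions at ratio $m$ we have not found the exact constants when $p>m$. Theorem 6 shows that, at least for $p=1$, the values at integer ratios cannot be continued to the other ratios by a smooth formula.

## 8. Appendix

We collect here three standard procedures for passing between periodic and non-periodic functions; compare [9].

By the Plancherel–Pólya theorem [2, §6.7], if $f\in E^p_\alpha$ with $p>0$, then $\sum_j|f(t_j)|^p<\infty$ for every separated real sequence $(t_j)$. Consequently
$$
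\sum_{j\in\mathbb Z}\ \max_{j\le x\le j+1}|f(x)|^p<\infty, \tag{8.1}
$$
and in particular $f$ is bounded on the real line. Fix a Schwartz function $\chi$ of type at most $\pi\alpha$ with $\chi(0)=1$ and $|\chi|\le1$ on $\mathbb R$.

**(a) Reduction of the type.** Let $f$ be bounded on $\mathbb R$ and of type at most $\pi\alpha$. For $0<\varepsilon\le1/4$ put
$$
f^{\varepsilon}(x)=f((1-2\varepsilon)x)\,\chi(\varepsilon x).
$$
All derivatives of $f$ are bounded by Bernstein's inequality, so $f^\varepsilon$ is a Schwartz function. Its type is at most $(1-\varepsilon)\pi\alpha$, and $f^\varepsilon\to f$ pointwise and boundedly. If $0\ne f\in E^p_\alpha$, then (8.1) makes the tails of both the sum and the integral of $|f^\varepsilon|^p$ uniformly small. Hence $Q_p(f^\varepsilon)\to Q_p(f)$.

**(b) Periodization.** If $f$ is a Schwartz function of type at most $\pi n/N$, Poisson summation shows that
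$$
\tilde f(x)=\sum_{l\in\mathbb Z}(-1)^{nl}f(x+lN)
$$
belongs to $\mathcal T_{n,N}$. On $|x|\le N/2$ one has $\tilde f-f=O(N^{-L})$ for every $L$. Therefore, if $f\ne0$, then $Q_p(\tilde f)\to Q_p(f)$ as $N\to\infty$.

**(c) Localization.** Let $0\ne f\in\mathcal T_{n,N}$ and $n/N<\alpha$. Then $f(x)\chi(\varepsilon x)$ belongs to $E^p_\alpha$ for small $\varepsilon$. After multiplication by $\varepsilon$, its sum and its integral in (1.2) tend respectively to
$$
\frac1N\sum_{j=0}^{N-1}|f(j)|^p\int_{\mathbb R}|\chi|^p\,dx\qquad\text{and}\qquad\frac1N\int_0^N|f|^p\,dx\int_{\mathbb R}|\chi|^p\,dx .
$$
Hence $A_p(\alpha)\le Q_p(f)\le B_p(\alpha)$.
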